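# Narrow-band photonic entanglement beyond the transit-time limit of counterpropagating domain engineering

Claude

*Autonomous unpublished manuscript*

**Quantum memories need entangled photons far narrower than those of ordinary down-conversion. Counterpropagating phase matching has given polarization entanglement with a 7.1 GHz bandwidth, but this width is set by the transit time of light through the crystal. Here we show theoretically how to remove that limit. We first prove that no domain pattern overcomes it in a single pass while multi-pair emission stays small. We then add to the pattern an electro-optic grating that reflects the signal photon and exchanges its polarization, and we shape the down-conversion strength to follow the mode held by this grating. In coupled-mode theory the pairs then emerge in a Bell state and in exactly one Lorentzian line, with no side modes and no reduction of the total rate. The line narrows exponentially with the grating strength, which we prove is optimal, and the pump need not be locked to it. For a 10 mm lithium niobate waveguide with 0.03 dB/cm loss, the predicted width is 89 MHz, 80 times below 7.1 GHz, with 82% of the pairs delivered. We also show that two lossless counterpropagating amplifiers in series give arbitrarily narrow Bell pairs with no resonator at all.**

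Entanglement can be stored only if the photons fit the memory, and solid-state memories often accept about 100 MHz [1]. In backward spontaneous parametric down-conversion (BSPDC) the two photons travel in opposite directions, which narrows their spectrum to a few gigahertz [2–4]. Liu et al. used this geometry to generate polarization entanglement with a 7.1 GHz bandwidth and 95.7% fidelity, without mirrors or cavity locking [5]. Other counterpropagating sources have advanced the poling order and the level of integration [6–8], but they too operate in a single pass. Megahertz lines have required other means. Doubly resonant cavities can select one mode [3,9], provided that both photons are held on resonance together. A resonator for one photon avoids this condition, but with forward phase matching it distributes the pairs over a comb [10]. Bragg gratings have been proposed for narrowing forward down-conversion [11]. A recent proposal uses slow light in a triply resonant ring, where the pair rate falls in proportion to the linewidth [12].

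Here we show that the counterpropagating geometry allows all the pairs of a single-pass source to be placed in one line of arbitrarily small width. The required reflection comes from the domain pattern and a static voltage, and it acts on one photon only. To our knowledge, the exact single-line solution, its brightness bound and the resonator-free scheme described last are new. All results are analytical, and we report no experiment or simulation.

We consider a waveguide $0\le z\le L$ with H and V modes of inverse group velocities $u_H$ and $u_V$. Write $u=u_H+u_V$, and call $T=uL$ the transit time. As in ref. 4, one continuous-wave pump drives two type-II processes. The first sends an H signal to the right and a V idler to the left, and the second has the polarizations exchanged.

A transverse static field couples H and V through the electro-optic effect, with a sign that follows the domains. A grating of wavevector $k_H+k_V$ therefore reflects a forward H signal into a backward V wave, and a forward V signal into a backward H wave. The idler frequency is chosen far outside this stop band. In the retarded time $\tau$ of the backward waves, each process obeys (see Methods)

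$$(\partial_z+u\,\partial_\tau)a=\kappa b+g\,c^\dagger,\qquad \partial_z b=\kappa^*a,\qquad -\partial_z c^\dagger=g^*a. \tag{1}$$

Here $a$ is the forward signal, $b$ the reflected signal and $c$ the idler. The domain pattern sets the Bragg coupling $\kappa(z)$ and the parametric coupling $g(z)$.

Let $n(\Omega)$ be the number of photons per mode in the right-going signal, that is, the rate per hertz at detuning $\Omega$. Let $\hat n$ be its maximum and $R=\int n\,d\Omega/2\pi$ the total rate. For $\kappa=0$ and low gain, $R$ equals the single-pass rate

$$R_0=\frac1u\int_0^L|g|^2dz. \tag{2}$$

We begin with the limit to be overcome. For $\kappa=0$, any pattern $g(z)$ and any gain below the oscillation threshold, the equivalent bandwidth $\Delta\nu=R/\hat n$ satisfies

$$\Delta\nu\ \ge\ \frac{(\arctan\sqrt{\hat n})^2}{\hat n}\,\frac1T. \tag{3}$$

A source of pairs needs $\hat n\ll1$, and already $\hat n\le0.1$ forces $\Delta\nu\ge0.93/T$. Uniform poling at low gain attains $\Delta\nu=1/T$, with a full width at half maximum (FWHM) of $0.886/T$. The design of ref. 5 is thus essentially optimal in its class. The known narrowing near the mirrorless oscillation threshold [13] occurs only for $\hat n\gg1$.

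Now let $\kappa\ne0$ and take the gain to be low. The idler moves at the same velocity as the reflected signal. As a result, once the idler is detected, the complete initial state of the signal is the function $g(z)/u$. The poling can therefore prepare any single mode of the grating and leave all other modes empty.

Let $a=A(z)e^{-(\gamma/2+i\Omega_0)\tau}$ be a decaying solution of Eq. (1) with $g=0$ and no incoming light. Normalize it by $u\int|A|^2dz=1$, and choose

$$g(z)=u\sqrt{R_0}\,A(z). \tag{4}$$

Then the pair amplitude at signal–idler delay $\tau$ vanishes for $\tau<0$, and for $\tau>0$

$$\psi(\tau)=\sqrt{R_0}\,A(L)\,e^{-(\gamma/2+i\Omega_0)\tau},\qquad n(\Omega)=\frac{\eta R_0\,\gamma}{(\Omega-\Omega_0)^2+\gamma^2/4}. \tag{5}$$

This is our main result. It involves no single-mode or high-finesse approximation. The total pair rate is exactly $R_0$, as it is with the voltage off. A fraction $\eta=|A(L)|^2/\gamma$ of the signal photons leaves to the right, and the rest leaves to the left in the same line.

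An explicit grating has $\kappa=\kappa_0$ over a length $\ell_1$, then $\kappa=0$ over a length $\ell_0$, and finally $\kappa=-\kappa_0$ over a length $\ell_2$. This is the phase-shifted structure familiar from distributed-feedback lasers [14]. It holds a mode with $\Omega_0=0$, whose profile is given in closed form in Methods. To leading order in $e^{-2\kappa_0\ell_1}$ and $e^{-2\kappa_0\ell_2}$,

$$\gamma=\frac{4\,(e^{-2\kappa_0\ell_1}+e^{-2\kappa_0\ell_2})}{u\,\ell},\qquad \eta=\frac{1}{1+e^{-2\kappa_0(\ell_1-\ell_2)}},\qquad \ell=\ell_0+\frac1{\kappa_0}. \tag{6}$$

For fixed lengths with $\ell_1>\ell_2$, increasing $\kappa_0$ sends $\gamma T\to0$ and $\eta\to1$ together. The two photons then leave from opposite ends, as in a single pass.

We next turn to the entanglement. The two processes obey the same Eq. (1), because the group velocities enter only through their sum and reciprocity makes their Bragg couplings equal. Their lines therefore coincide in frequency and width, whatever the birefringence. Polarization exchange has served a similar purpose in a bulk cavity [15]. We give the two processes couplings $g$ and $-g$, and remove the fixed walk-off $(u_H-u_V)L$ with a birefringent plate. A pair with one photon at each end is then in the state

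$$|\Psi\rangle\ \propto\ \big(|H\rangle_R|V\rangle_L-|V\rangle_R|H\rangle_L\big)\otimes\psi(\tau). \tag{7}$$

Its polarization fidelity is one, and this remains true for arbitrary errors in $\kappa(z)$.

The construction tolerates loss and pump drift. With power attenuation coefficients $\alpha_H$ and $\alpha_V$, a small exponential tilt of $g$ keeps the line exactly Lorentzian and the state exactly of the form (7). The width $\gamma$ increases by

$$\gamma_0=(\alpha_H+\alpha_V)/u.$$

A change of pump frequency shifts the idler and leaves the signal line in place. The permissible drift is of order $1/T$, however small $\gamma$ is.

The exponential narrowing cannot be improved. Let $\theta=\kappa_0L$. At low gain, every complex profile with $|\kappa(z)|\le\kappa_0$ and every $g(z)$ satisfy

$$\hat n\le M(\theta)\,T R_0,\qquad M(\theta)=\max_{0\le y\le\theta}\frac{2\theta+2\sinh(\theta+y)-\sinh2y}{4\theta\cosh^2y}. \tag{8}$$

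This bound is attained for every $\theta$. It reduces to the single-pass limit $M=1$ as $\theta\to0$, and for large $\theta$

$$M(\theta)=\frac{3\sqrt3}{16}\,\frac{e^\theta}{\theta}+O(1).$$

Setting $\ell_0=0$ in Eq. (6) gives

$$\frac{\hat n}{TR_0}=\frac{4\eta}{\gamma T}\simeq\eta^{3/2}(1-\eta)^{1/2}\,\frac{e^\theta}{\theta}.$$

The single-line source therefore has the optimal dependence on $\theta$ for every fixed $0<\eta<1$. At $\eta=3/4$ it also has the optimal constant.

As an example, take a 10 mm lithium niobate waveguide at 1550 nm, for which uniform poling would give 6.0 GHz. Choose $\kappa_0=1.2\ \mathrm{mm^{-1}}$ and $(\ell_1,\ell_0,\ell_2)=(4,4,2)$ mm. Equation (6) gives $\gamma/2\pi=74$ MHz and $\eta=0.99$. Loss changes these figures as follows.

| Loss (dB/cm) | FWHM (MHz) | Pairs delivered at opposite ends |
|---|---|---|
| 0 | 74 | 99% |
| 0.03 | 89 | 82% |
| 0.1 | 123 | 58% |

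At 0.03 dB/cm, switching on the voltage raises the peak spectral brightness about 40 times or more. A pump drift of $\pm0.7$ GHz removes at most 1% of the pairs from the line.

The design needs a poling period near 0.36 μm and a field near 6.5 V/μm. Comparable periods [16], comparable loss [17] and electro-optic Bragg reflection from poled domains [18] have been reported separately in thin films. Electro-optic H–V conversion has been shown for co-propagating waves [19].

The grating holds a resonance for the signal, and one may ask whether some resonance is unavoidable. In the absence of loss it is not. Take two uniformly poled waveguides with $\kappa=0$, and send the signal and idler leaving the first into the corresponding inputs of the second. This forms an SU(1,1) interferometer [20], a device used before to shape the spectra of bright co-propagating beams [21]. No optical path is closed.

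Pump the first waveguide just below its mirrorless threshold, at $gL=\pi/2-\varepsilon$. Pump the second with the opposite phase and with $|g|L$ smaller by $d\ll\varepsilon$. The second stage removes almost all photons made by the first, but the narrow spectrum survives. Taking $d\to0$ and then $\varepsilon\to0$,

$$n(\Omega)\simeq\frac{(d/\varepsilon)^2}{\big[1+(\Omega T/\pi\varepsilon)^2\big]^2},\qquad \Delta\nu\simeq\frac{\pi\varepsilon}{4T}. \tag{9}$$

Both $\Delta\nu\,T$ and $\hat n$ can thus be made arbitrarily small, which Eq. (3) forbids in one pass. The two processes again have equal amplitudes and give a Bell state. This scheme is fragile, however. Losing a fraction $\beta$ between the stages adds about $\beta/\varepsilon^2$ noise photons per mode, so the matched grating is the practical choice.

To summarize, the transit-time limit of counterpropagating entanglement sources holds for every single-pass pattern, and it can be removed in two ways. A matched grating compresses the entire single-pass emission into one Bell-state line with optimal exponential scaling. Two amplifiers in series narrow the line without any resonator. The matched source is not frequency degenerate, unlike that of ref. 5. Its absolute signal frequency still follows the temperature, and we do not claim the absolute brightness of doubly resonant cavities. It does keep a single spectral line, needs neither an etalon nor a pump lock, and is predicted to reach the 100 MHz range in a centimetre of waveguide.

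## Methods

**Coupled-mode model.** We use slowly varying, flux-normalized envelopes and an undepleted pump. We neglect group-velocity dispersion and Bragg reflection of the idler; both are estimated in the design example. The first process obeys

$$(\partial_z+u_H\partial_t)a=\kappa b+gc^\dagger,$$
$$(-\partial_z+u_V\partial_t)b=-\kappa^*a,\qquad(-\partial_z+u_V\partial_t)c^\dagger=g^*a.$$

The substitution $\tau=t+u_Vz$ gives Eq. (1). For the second process, exchange H and V and use $\tau=t+u_Hz$. The signal–idler delays of the two processes then differ by the constant $(u_H-u_V)L$.

The backward modes of a reciprocal waveguide have the conjugate profiles $\mathbf e_H^*$ and $\mathbf e_V^*$. The two Bragg couplings are therefore the same multiple of

$$\int\mathbf e_H^*\cdot\Delta\epsilon\,\mathbf e_V^*\,dx\,dy\quad\text{and}\quad\int\mathbf e_V^*\cdot\Delta\epsilon\,\mathbf e_H^*\,dx\,dy.$$

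The permittivity change $\Delta\epsilon$ is a symmetric tensor, so these are equal at every $z$.

**Pair amplitude and flux balance.** The inputs $a(0)$, $b(L)$ and $c(L)$ are in vacuum. By linearity,

$$a(L,\tau)=(\text{terms in the signal inputs})+\int\psi(\tau-\tau')\,c^\dagger(L,\tau')\,d\tau',$$

where $\psi$ is the classical response of Eq. (1) to $c^\dagger(L,\tau)=\delta(\tau)$. Hence $n(\Omega)=|\int\psi e^{i\Omega\tau}d\tau|^2$ and $R=\int|\psi|^2d\tau$. To first order in $g$, $\psi$ is also the two-photon amplitude.

At this order $c^\dagger(z,\tau)=\delta(\tau)$ for all $z$. Integrating across $\tau=0$ gives $\psi(\tau)=a(L,\tau)$, where for $\tau>0$

$$(\partial_z+u\partial_\tau)a=\kappa b,\qquad\partial_zb=\kappa^*a,$$
$$a(0,\tau)=b(L,\tau)=0,\qquad a(z,0)=g(z)/u. \tag{10}$$

No initial value of $b$ is needed, since $b=-\int_z^L\kappa^*a\,dz'$ at each $\tau$. This is the step that uses the equal velocities of the idler and the reflected signal. Eliminating $b$ leaves a transport equation with a bounded perturbation, so the solution exists and is unique for every square-integrable $g$.

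Equation (10) implies $u\,\partial_\tau|a|^2+\partial_z(|a|^2-|b|^2)=0$, and so

$$u\frac{d}{d\tau}\int_0^L|a|^2dz=-|a(L,\tau)|^2-|b(0,\tau)|^2. \tag{11}$$

The initial value of $u\int|a|^2dz$ is $R_0$. For every $g$, therefore,

$$\int|\psi|^2d\tau\le\frac1u\int|g|^2dz. \tag{12}$$

**Transit-time limit.** Set $\kappa=0$ and keep all orders in $g$. The impulse response has $c^\dagger=\delta(\tau)+c_1(z,\tau)$, with $c_1(L,\tau)=0$ and $a(z,0)=g/u$. For $\tau>0$, Eq. (1) gives

$$u\frac{d}{d\tau}\int|a|^2dz=-|a(L,\tau)|^2+|c_1(0,\tau)|^2.$$

Below threshold the response decays. Integrating over $\tau$ and applying the Cauchy–Schwarz inequality gives

$$R\ge R_0\ge\frac1T\Big(\int|g|\,dz\Big)^2.$$

For fields proportional to $e^{-i\Omega\tau}$, the ratio $\zeta=a/c^\dagger$ obeys

$$\zeta'=i\Omega u\zeta+g+g^*\zeta^2,\qquad\zeta(0)=0,\qquad n(\Omega)=|\zeta(L)|^2.$$

Thus $|\zeta|'\le|g|(1+|\zeta|^2)$. If $\int|g|dz<\pi/2$, it follows that $\arctan\sqrt{\hat n}\le\int|g|dz$. Otherwise this inequality holds trivially. Hence $R\ge(\arctan\sqrt{\hat n})^2/T$, which is Eq. (3).

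**The matched line.** Let $(a,b)=(A,B)e^{-(\gamma/2+i\Omega_0)\tau}$ satisfy the differential equations and boundary conditions in Eq. (10). With the choice (4), $\sqrt{R_0}$ times this solution also satisfies the initial condition. By uniqueness it is the full response, which proves Eq. (5). Equation (11) gives $\gamma=|A(L)|^2+|B(0)|^2$. The rates at the two ends are therefore $\eta R_0$ and $(1-\eta)R_0$.

For the three-section grating, put $\Omega_0=0$, $\mu=u\gamma/2$ and $s=(\kappa_0^2+\mu^2/4)^{1/2}$. The mode equations are

$$A'=\mu A+\kappa B,\qquad B'=\kappa A,\qquad A(0)=B(L)=0.$$

Define

$$S(x)=\sinh sx,\qquad C(x)=\frac{s\cosh sx-\frac\mu2\sinh sx}{\kappa_0}.$$

Up to one constant factor in each section, the solution is

$$(A,B)=\begin{cases}e^{\mu z/2}\,\big(S(z),\,C(z)\big),&0\le z\le\ell_1,\\[2pt] \big(A(\ell_1)e^{\mu(z-\ell_1)},\,B(\ell_1)\big),&\ell_1\le z\le L-\ell_2,\\[2pt] e^{\mu z/2}\,\big(C(L-z),\,S(L-z)\big),&L-\ell_2\le z\le L.\end{cases}$$

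The pieces join continuously if and only if

$$W_1W_2\,e^{\mu\ell_0}=1,\qquad W_j=\frac{\kappa_0}{s\coth s\ell_j-\mu/2}. \tag{13}$$

At $\mu=0$ the left side is $\tanh\kappa_0\ell_1\tanh\kappa_0\ell_2<1$. We have $0<\partial_s(s\coth s\ell_j)<1$ and $ds/d\mu=\mu/4s<1/2$. Each denominator therefore decreases strictly with $\mu$, and it tends to zero as $\mu\to\infty$. Hence Eq. (13) has exactly one positive root. The same formulas give

$$\frac{B(0)}{A(L)}=W_1\,e^{-\mu(\ell_1+\ell_2)/2}\,\frac{\sinh s\ell_2}{\sinh s\ell_1}. \tag{14}$$

For large $\kappa_0\ell_j$, the leading terms are $\ln W_j\simeq\mu/2\kappa_0-2e^{-2\kappa_0\ell_j}$. Inserting them in Eqs. (13) and (14) gives Eq. (6).

**Entanglement, errors and loss.** Let the two processes have couplings $g_1$ and $-g_2$, amplitudes $\psi_1$ and $-\psi_2$, and rates $R_1$ and $R_2$. After the walk-off is removed and the arrival times are traced out, the singlet fidelity is

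$$F=\frac{\int|\psi_1+\psi_2|^2d\tau}{2(R_1+R_2)}.$$

The same linear map takes $g_1$ to $\psi_1$ and $g_2$ to $\psi_2$. The parallelogram identity and Eq. (12) then give

$$1-F=\frac{\int|\psi_1-\psi_2|^2d\tau}{2(R_1+R_2)}\le\frac{\int|g_1-g_2|^2dz}{2u(R_1+R_2)}.$$

In particular, $F=1$ whenever $g_1=g_2$, for any $\kappa(z)$.

Suppose next that $g$ is imperfectly matched to the mode of the actual grating, and let

$$1-\xi=\frac{|\int A^*g\,dz|^2}{\int|A|^2dz\,\int|g|^2dz}.$$

Split $g$ into parts parallel and orthogonal to $A$. The first produces the exact line with total rate $(1-\xi)R_0$. By Eq. (12), the second produces a remainder of rate at most $\xi R_0$.

A pump detuning $\delta$ multiplies $g$ by $e^{i\delta u'z}$, where $u'$ is the sum of the pump and idler inverse group velocities. For two independent positions drawn from the density $u|A|^2$, which has variance $\sigma^2$,

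$$1-\xi=\big\langle\cos\delta u'(z-z')\big\rangle\ge1-(\delta u'\sigma)^2.$$

This bound does not involve $\gamma$.

With loss, the first process becomes

$$\Big(\partial_z+u\partial_\tau+\frac{\alpha_H}2\Big)a=\kappa b,\qquad\Big(\partial_z-\frac{\alpha_V}2\Big)b=\kappa^*a.$$

An idler created at $z$ reaches the left end with amplitude $e^{-\alpha_Vz/2}$. The coincidence amplitude therefore starts from $a(z,0)=g_1e^{-\alpha_Vz/2}/u$. Factoring $e^{\alpha_Vz/2-\gamma_0\tau/2}$ out of $a$ and $b$ restores Eq. (10), with initial value $g_1e^{-\alpha_Vz}/u$. The second process is the same with H and V exchanged.

For a constant $\chi$, choose

$$g_1=\chi A\,e^{\alpha_V(z-L/2)},\qquad g_2=\chi A\,e^{\alpha_H(z-L/2)},$$

with any pump attenuation compensated in the pattern. Then

$$\psi_1=\psi_2=\frac{\chi}{u}A(L)\,e^{-(\gamma+\gamma_0)\tau/2-i\Omega_0\tau}.$$

With $\alpha=\max(\alpha_H,\alpha_V)$, each process has $R_0\le|\chi|^2e^{\alpha L}/u^2$. The delivered fraction is therefore at least $e^{-\alpha L}\eta\gamma/(\gamma+\gamma_0)$.

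**Optimal narrowing.** At frequency $\Omega$, Eq. (10) becomes

$$a'=i\Omega ua+\kappa b+g,\qquad b'=\kappa^*a,\qquad a(0)=b(L)=0,$$

and $n(\Omega)=|a(L)|^2$. Let $(p,q)$ solve

$$p'=-i\Omega up-\kappa^*q,\qquad q'=-\kappa p,\qquad p(0)=1,\quad q(0)=0.$$

Then $(pa+qb)'=pg$, so $p(L)a(L)=\int pg\,dz$. Also $|p|^2-|q|^2=1$, so we may write $|p|=\cosh\rho$ and $|q|=\sinh\rho$ with $\rho\ge0$. The equation for $q$ gives $\rho(0)=0$ and $|\rho'|\le\kappa_0$. With $y=\rho(L)\in[0,\theta]$, the Cauchy–Schwarz inequality gives

$$n(\Omega)\le\frac{uR_0}{\cosh^2y}\int_0^L\cosh^2\rho\,dz.$$

The slope bound implies $\rho(z)\le\min\{\kappa_0z,\ y+\kappa_0(L-z)\}$. Integrating this majorant,

$$\int_0^L\cosh^2\rho\,dz\le\frac{L}{4\theta}\big[2\theta+2\sinh(\theta+y)-\sinh2y\big],$$

which proves Eq. (8).

For equality, take the maximizing $y$ and let $\kappa$ switch from $\kappa_0$ to $-\kappa_0$ at $z=(\theta+y)/2\kappa_0$. At $\Omega=0$ the solution is $(p,q)=(\cosh\rho,-\sinh\rho)$ with $\rho=\int_0^z\kappa\,dz'$, which equals the majorant. The choice $g\propto\cosh\rho$ then saturates the Cauchy–Schwarz inequality.

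For large $\theta$, the expression maximized in Eq. (8) equals $e^{\theta+y}/(4\theta\cosh^2y)+O(1)$, uniformly in $y$. The maximum of $e^y/\cosh^2y$ is $3\sqrt3/4$, reached at $\tanh y=1/2$. This gives the stated asymptotic form.

**Two amplifiers in series.** Take $\kappa=0$ and a constant real $g$. Put $x=gL$, $v=\Omega T/2$ and $h=(x^2+v^2)^{1/2}$. Apart from fixed delays, which the links are chosen to cancel, Eq. (1) maps the inputs $(a,c^\dagger)$ to the outputs by

$$\frac{1}{\cos h-i(v/h)\sin h}\begin{pmatrix}1&x\sin h/h\\x\sin h/h&1\end{pmatrix}=e^{i\phi}\begin{pmatrix}\cosh r&\sinh r\\\sinh r&\cosh r\end{pmatrix}.$$

Here $\tanh r=x\sin h/h$, which has modulus below one for $|x|<\pi/2$. In a product of such matrices the parameters $r$ add, and $r$ is odd in $x$. Stages with couplings $x$ and $-(x-d)$ therefore give

$$n=\sinh^2[r(x)-r(x-d)].$$

To first order in $d$, the pair amplitude has modulus $d\,|f|$, where

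$$f=\frac{\partial r}{\partial x}=\frac{v^2\sin h/h+x^2\cos h}{v^2+x^2\cos^2h}.$$

Set $x=\pi/2-\varepsilon$ and $v=\pi\varepsilon w/2$. Since $0\le h-x\le v^2/2x$, we have $\varepsilon f\to1/(1+w^2)$ uniformly on bounded intervals of $w$.

It remains to control the wings. For small $\varepsilon$, the denominator of $f$ is at least a constant times $v^2+\varepsilon^2$. This is immediate for $|v|\ge\varepsilon$, and otherwise it follows from $\cos h\ge\varepsilon/2$. Also $|\cos h|\le\min\{1,\ \varepsilon+v^2/2x\}$. For a constant $K$ independent of $\varepsilon$, these estimates give

$$\varepsilon|f|\le\frac{K}{1+w^2}+\frac{K\varepsilon}{1+\varepsilon|w|}.$$

The last term tends to zero both uniformly and in $L^2(dw)$. Hence $\varepsilon f\to1/(1+w^2)$ in both senses. Since $d\Omega/2\pi=\varepsilon\,dw/2T$ and $\int dw/(1+w^2)^2=\pi/2$, Eq. (9) follows.

A link loss $\beta$ admits vacuum that the second stage amplifies. At line centre it contributes $\beta\tan^2(x-d)\simeq\beta/\varepsilon^2$ photons per mode.

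**Design example.** We use the approximate bulk values $n_o=2.21$, $n_e=2.14$, $r_{42}=28$ pm/V and $u=14.8$ ns/m, so that $T=148$ ps. A first-order Bragg grating has period $\lambda/(n_o+n_e)=0.36$ μm. In a field $E$ along the ordinary axis, its coupling is

$$2(n_on_e)^{3/2}r_{42}E/\lambda=0.37\ \mathrm{mm^{-1}}\ \text{per V/μm}.$$

The Bragg grating and the two BSPDC gratings can be interleaved in cells much shorter than $1/\kappa_0$. Each coupling is then proportional to its share of the cell. Giving one half to the Bragg grating requires $E=6.5$ V/μm.

Giving at most one quarter to each BSPDC grating makes the combined $R_0$ a fraction $\ell/8L\approx6\%$ of the rate of a uniformly poled waveguide at the same pump power. This is the cost of sharing one pattern. At 0.03 dB/cm we have $\gamma_0/2\pi=15$ MHz, and the peak coincidence spectral density is

$$\frac{4\times0.82\,R_0}{\gamma+\gamma_0}\approx40\,TR_0.$$

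It is thus still about 2.4 times that of the uniform waveguide. The pump tolerance follows from $\sigma\approx1.5$ mm and $u'\approx15$ ns/m.

For a signal–idler offset $\Delta/2\pi=2$ THz, the idler reflectance is about $(4\kappa_0/u\Delta)^2<10^{-3}$ or less. A dispersion of 100 fs²/mm changes the backward inverse group velocity by about $10^{-4}u$. The gratings also phase-match other processes, at offsets on the terahertz scale. The cell length and $\Delta$ must be chosen to keep these outside the signal and idler channels, where the coarse filters that block the pump remove them.

## References

1. Clausen, C. et al. *Nature* **469**, 508 (2011).
2. Harris, S. E. *Appl. Phys. Lett.* **9**, 114 (1966).
3. Chuu, C.-S. & Harris, S. E. Ultrabright backward-wave biphoton source. arXiv:1105.0144 (2011).
4. Gong, Y.-X., Xie, Z.-D., Xu, P., Yu, X.-Q., Xue, P. & Zhu, S.-N. *Phys. Rev. A* **84**, 053825 (2011).
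5. Liu, Y.-C. et al. Narrow-band photonic quantum entanglement with counterpropagating domain engineering. arXiv:1905.13395 (2019).
6. Luo, K.-H. et al. *Opt. Express* **28**, 3215 (2020).
7. Kuo, P. S. et al. *Optica Quantum* **1**, 43 (2023).
8. Kellner, J., Sabatti, A., Kuttner, T., Chapman, R. J. & Grange, R. arXiv:2506.21396 (2025).
9. Luo, K.-H. et al. *New J. Phys.* **17**, 073039 (2015).
10. Jeronimo-Moreno, Y., Rodriguez-Benavides, S. & U'Ren, A. B. *Laser Phys.* **20**, 1221 (2010).
11. Yan, L., Ma, L. & Tang, X. Bragg-grating enhanced narrow-band spontaneous parametric down conversion. arXiv:0912.4286 (2009).
12. Prabhu, A. & Goldschmidt, E. A. Compact narrowband photon-pair generation by slow-light spectral engineering. arXiv:2605.20447 (2026).
13. Corti, T., Brambilla, E. & Gatti, A. *Phys. Rev. A* **93**, 023837 (2016).
14. Haus, H. A. & Shank, C. V. *IEEE J. Quantum Electron.* **12**, 532 (1976).
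15. Rambach, M., Nikolova, A., Weinhold, T. J. & White, A. G. *APL Photonics* **1**, 096101 (2016).
16. Yang, F., Lu, J., Shen, M., Yang, G. & Tang, H. X. *Optica* **11**, 1050 (2024).
17. Zhang, M., Wang, C., Cheng, R., Shams-Ansari, A. & Lončar, M. *Optica* **4**, 1536 (2017).
18. Song, Y. et al. Ultrafast programmable Bragg reflection in photonic integrated circuits. arXiv:2607.14565 (2026).
19. Huang, C. Y. et al. *Opt. Express* **15**, 2548 (2007).
20. Yurke, B., McCall, S. L. & Klauder, J. R. *Phys. Rev. A* **33**, 4033 (1986).
21. Iskhakov, T. Sh. et al. Nonlinear interferometer for tailoring the frequency spectrum of bright squeezed vacuum. arXiv:1503.03406 (2015).
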